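\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\img}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}
\title{Joyce invariants for K3 surfaces and a Gaussian lattice sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We prove the theorem of Mellit and Okada on the mock modularity of Joyce
 invariants by evaluating a single integral, and we correct a slip in its
 statement.
\end{abstract}

\section{Introduction}

Joyce invariants \cite{Jo} are motivic counts of semistable objects. On the
derived category of a K3 surface, Toda \cite{To} showed that they are
constant on Bridgeland's component of the space of stability conditions. For
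$n$ times a spherical class, Mellit and Okada \cite{MO} found the normalized
value $\frac{q^{n^2}}{n(1-q^n)}$, which led them to the series
\[
 \cJ_{-2}=-\frac1{24}-\frac12\sum_{n>0}nq^{n^2}
 +\sum_{n>0}\frac{nq^{n^2}}{1-q^n}
 =-\frac1{24}+\frac12\sum_{m,n>0}\min(m,n)\,q^{mn}.
\]
Their main theorem \cite[Theorem 1.5]{MO} relates this series to a real
analytic modular form. That theorem is our subject, and the geometry will
play no further part.

Write $\tau=x+iy$ with $y>0$, $q=e^{2\pi i\tau}$ and
$\ol D=\frac1{2\pi i}\frac{\partial}{\partial\ol\tau}$. Put
\begin{gather*}
 \theta_1(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau},\qquad
 \theta_3(\tau)=\sum_{n\in\Z}e^{\pi i(n+\frac12)^2\tau},\\
 E_2(\tau)=1-24\sum_{m,n>0}mq^{mn},\qquad
 S(\tau)=-\frac{|\theta_1(2\tau)|^2+|\theta_3(2\tau)|^2}{64\pi^2y^{3/2}}.
\end{gather*}

\begin{thm}\label{thm:main}
 Exactly one real analytic modular form $\wt g$ of weight two for
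 $\SL(2,\Z)$ is bounded at the cusp and satisfies $\ol D\wt g=S$. It is
 \begin{equation}\label{eq:gt}
  \wt g(\tau)=-\frac1{48}\left(E_2(\tau)-\frac3{\pi y}\right)
  -\frac1{16\pi^2}\sum_{(m,n)\in\Z^2\setminus\{0\}}
  \frac{e^{-\pi|m\tau+n|^2/y}}{(m\tau+n)^2},
 \end{equation}
 and its holomorphic part is
 \begin{equation}\label{eq:g}
  g=-\frac1{24}+\frac12\sum_{m,n>0}\max(m,n)\,q^{mn}
  =-\frac{1+E_2}{24}-\cJ_{-2}.
 \end{equation}
\end{thm}

As in \cite{MO}, the {\it holomorphic part} means $\wt g-R(\ol D\wt g)$. Here
$R$ is additive, and for holomorphic $f_1,f_2$ with $f_2$ bounded at
$i\infty$,
\begin{equation}\label{eq:R}
 R\left(\frac{f_1\ol{f_2}}{y^{3/2}}\right)(\tau)
 =2\pi i\,f_1(\tau)\,
 \ol{\int_{i\infty}^{\tau}\frac{f_2(z)\,dz}{(-\frac i2(z-\ol\tau))^{3/2}}}.
\end{equation}
After conjugation the integrand is holomorphic in $\tau$, so $\ol D$ acts only
on the endpoint. This gives $\ol DR(S)=S$.

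One point differs from the statement in the arXiv text of \cite{MO}, where the
holomorphic part is said to be $\cJ_{-2}$ itself. That is a slip, since
\[
 g=-\tfrac1{24}+\tfrac12q+2q^2+3q^3+\cdots,\qquad
 \cJ_{-2}=-\tfrac1{24}+\tfrac12q+q^2+q^3+\cdots.
\]
The series that Mellit and Okada actually compute
\cite[Proposition 3.12]{MO} is exactly \eqref{eq:g}, and only its final
identification with $\cJ_{-2}$ needs to be changed.\footnote{We use the
formula for $\cJ_{-2}$ displayed just before \cite[Theorem 1.5]{MO}. The
second expression in \cite[Definition 1.4]{MO} doubles the nonconstant terms,
and is not equal to $g$ either.} The mock modularity of $\cJ_{-2}$ follows from
Theorem \ref{thm:main} in the form
\[
 \cJ_{-2}+\frac1{24}+\frac1{8\pi y}-R(S)
 =-\wt g-\frac1{24}\left(E_2-\frac3{\pi y}\right),
\]
where the right side is modular of weight two.

In the discussion after their theorem, Mellit and Okada add that the
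holomorphic part is built from theta functions and mock theta functions of
weight $\frac32$. We do not need this for Theorem \ref{thm:main}, but it comes
from changing one sign in our computation.

\begin{prop}\label{prop:split}
 We have $g=\theta_1(2\tau)h_1+\theta_3(2\tau)h_3$, where $h_j$ is the
 holomorphic part of a harmonic weak Maass form $\wt h_j$ of weight $\frac32$
 for $\Gamma_0(4)$, with a multiplier, such that
 $\ol D\wt h_j=-\ol{\theta_j(2\tau)}/(64\pi^2y^{3/2})$.
\end{prop}

We know of three earlier routes to the theorem. The original one
differentiates Zwegers's completed Lerch function \cite{Zw} at points of order
two, and assembles the results by theta identities. Bringmann \cite{Br} gave a
shorter argument, valid in all positive even weights, which takes Taylor
coefficients of Zwegers's completed Appell function of level two. One can also
multiply Zagier's class number series of weight $\frac32$ \cite{Za75} by theta
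functions, and find the coefficients from the Kronecker--Hurwitz relation or by
holomorphic projection; see \cite{Me,Wi}. Each route starts from a substantial
transformation law, due to Zwegers or to Zagier.

Our proof uses neither law. We simply compute $R(S)$. After one Poisson
summation, every term of the integrand has an elementary primitive. The
endpoint $i\infty$ then contributes a $q$-series, and the endpoint $\tau$
contributes the lattice sum in \eqref{eq:gt}, which is modular because
$\SL(2,\Z)$ permutes its terms. No elliptic variable, error function or
multiplier system enters the proof of Theorem \ref{thm:main}.

The closest work in method is that of Eguchi and Sugawara \cite{ES}. They
wrote completed Appell--Lerch sums as lattice sums with Gaussian damping in
order to make modularity evident, and the identity \eqref{eq:key} below occurs
in their formulas. Similar sums were used earlier by Polishchuk \cite{Po} for
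the Weierstrass zeta function, and termwise integration of a transformed theta
series is the classical device of Riemann and Ewald. What we add is the
observation that the integral \eqref{eq:R} evaluates directly to such a sum.
Thus one calculation gives both the modular form and its holomorphic part.

\section{Definitions}

\subsection{Modular forms}

A {\it real analytic modular form of weight two} for a group
$\Gamma\subset\SL(2,\Z)$ is a real analytic function $f$ on the upper half
plane with $f(\gamma\tau)=(c\tau+d)^2f(\tau)$ for all
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$.

The proof of Theorem \ref{thm:main} quotes only the following textbook facts;
see \cite[Chapter VII]{Se} and \cite{Za08}.
\begin{itemize}
 \item[(A)] Poisson summation for a Gaussian: for $v>0$ and $w\in\C$,
 \[
  \sum_{r\in\Z}e^{2\pi irw-\pi r^2v}
  =\frac1{\sqrt v}\sum_{n\in\Z}e^{-\pi(w+n)^2/v}.
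 \]
 \item[(B)] Euler's formulas: $\sum_{n\neq0}n^{-2}=\frac{\pi^2}3$ and, for
 $\img w>0$,
 \[
  \sum_{n\in\Z}\frac1{(w+n)^2}=-4\pi^2\sum_{r>0}re^{2\pi irw}.
 \]
 \item[(C)] The function $E_2-\frac3{\pi y}$ is modular of weight two for
 $\SL(2,\Z)$.
 \item[(D)] A holomorphic modular form of weight two for $\SL(2,\Z)$ that is
 bounded at the cusp is zero.
\end{itemize}

\subsection{The lattice sum}

We abbreviate $\omega=m\tau+n$ for $(m,n)\in\Z^2$, and put
\[
 F(\tau)=\sum_{\omega\neq0}\frac{e^{-\pi|\omega|^2/y}}{\omega^2}.
\]
The sum of a Gaussian over a translate of $\Z$ is at most its maximum plus its
integral. That is, for real $t$ and $v>0$,
\begin{equation}\label{eq:bound}
 \sum_{n\in\Z}e^{-\pi(t+n)^2/v}\le1+\sqrt v.
\end{equation}

\begin{lemma}\label{lem:F}
 The function $F$ is a real analytic modular form of weight two for
 $\SL(2,\Z)$, and it is bounded for $y\ge1$.
\end{lemma}
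\begin{proof}
 The quadratic form $|\omega|^2/y=m^2y+(mx+n)^2/y$ is positive definite in
 $(m,n)$. Its real part remains so when $x$ and $y$ move slightly into the
 complex domain. The series converges locally uniformly there, so $F$ is real
 analytic.

 Replacing $\tau$ by $\gamma\tau$ turns $y$ into $y/|c\tau+d|^2$ and $\omega$
 into $(m'\tau+n')/(c\tau+d)$, where $(m',n')=(m,n)\gamma$. Hence
 $F(\gamma\tau)=(c\tau+d)^2F(\tau)$.

 Finally, the terms with $m=0$ contribute at most $\frac{\pi^2}3$ in absolute
 value. By \eqref{eq:bound}, those with a given $m\neq0$ contribute at most
 $(1+\sqrt y)e^{-\pi m^2y}/(my)^2$.
\end{proof}

\section{Proofs}

Here is the computation on which the theorem rests.

\begin{prop}\label{prop:R}
 The integral $R(S)$ is given by
 \[
  R(S)=\frac1{16\pi y}-\frac{F}{16\pi^2}
  +\frac1{48}-\frac14\sum_{m,n>0}|m-n|\,q^{mn}.
 \]
\end{prop}
\begin{proof}
 Fix $\tau$. In \eqref{eq:R}, take the path $z=\ol\tau+2iv$ with $v$ going from
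 $\infty$ to $y$. Then $-\frac i2(z-\ol\tau)=v$, and
 \[
  R(S)=\frac1{16\pi}\int_y^\infty\Theta(v)\frac{dv}{v^{3/2}},\qquad
  \Theta(v)=\theta_1(2\tau)\ol{\theta_1(2z)}+\theta_3(2\tau)\ol{\theta_3(2z)}.
 \]
 The series $\theta_1(2\tau)$ and $\theta_3(2\tau)$ are the sums of $q^{s^2/4}$
 over even and odd $s$, respectively, and the conjugate of $e^{\pi ir^2z/2}$ is
 $q^{-r^2/4}e^{-\pi r^2v}$. So $\Theta(v)$ is a sum over pairs $s\equiv r$
 modulo $2$. Writing $s=2m+r$ and applying (A) with $w=m\tau$, we get
 \begin{equation}\label{eq:Theta}
  \Theta(v)=\sum_{m,r\in\Z}q^{m^2+mr}e^{-\pi r^2v}
  =\frac1{\sqrt v}\sum_{m,n\in\Z}q^{m^2}e^{-\pi\omega^2/v}.
 \end{equation}

 For $v\ge y$ we have
 \[
  \bigl|q^{m^2}e^{-\pi\omega^2/v}\bigr|
  \le e^{-\pi m^2y}\,e^{-\pi(mx+n)^2/v}.
 \]
 By \eqref{eq:bound}, these bounds add up to $O(1+\sqrt v)$, which is
 integrable against $dv/v^2$ on $[y,\infty)$. We may therefore integrate term
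 by term. Separating $\omega=0$, we find
 \begin{align}
  R(S)&=\frac1{16\pi}\sum_{m,n\in\Z}q^{m^2}
  \int_y^\infty e^{-\pi\omega^2/v}\frac{dv}{v^2}\notag\\
  &=\frac1{16\pi y}+\frac1{16\pi^2}\sum_{\omega\neq0}
  \frac{q^{m^2}-q^{m^2}e^{-\pi\omega^2/y}}{\omega^2}.\label{eq:int}
 \end{align}

 Since $\ol\omega=\omega-2imy$, we have
 \begin{equation}\label{eq:key}
  e^{-\pi|\omega|^2/y}=e^{2\pi im\omega}e^{-\pi\omega^2/y}
  =q^{m^2}e^{-\pi\omega^2/y}.
 \end{equation}
 Thus the second terms of the sum in \eqref{eq:int} add up to $-F$. For the
 first terms, (B) and the symmetry $\omega\mapsto-\omega$ give
 \[
  \sum_{\omega\neq0}\frac{q^{m^2}}{\omega^2}
  =\frac{\pi^2}3-8\pi^2\sum_{m,r>0}rq^{m(m+r)}
  =\frac{\pi^2}3-4\pi^2\sum_{m,n>0}|m-n|\,q^{mn}.\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Define $\wt g$ by \eqref{eq:gt}. By (C) and Lemma \ref{lem:F}, it is a real
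 analytic modular form of weight two, bounded at the cusp. Since
 $E_2=1-12\sum_{m,n>0}(m+n)q^{mn}$, Proposition \ref{prop:R} gives
 \[
  \wt g-R(S)=-\frac1{24}+\frac14\sum_{m,n>0}\bigl(m+n+|m-n|\bigr)q^{mn}=g.
 \]
 As $g$ is holomorphic, $\ol D\wt g=\ol DR(S)=S$, and $g$ is the holomorphic
 part of $\wt g$. The second equality in \eqref{eq:g} follows from
 $\max(m,n)+\min(m,n)=m+n$.

 The difference of two solutions is holomorphic, modular of weight two and
 bounded at the cusp, so it vanishes by (D). Uniqueness persists if we allow
 polynomial growth in $y$, because a periodic holomorphic function of such
 growth is bounded at the cusp.
\end{proof}

This finishes the proof of the theorem. For the supplement we use one more
classical fact: $\theta_1(2\tau)$ and $\theta_3(2\tau)$ are modular forms of
weight $\frac12$ for $\Gamma_0(4)$, with multipliers, and have no zeros in the
upper half plane.

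\begin{proof}[Proof of Proposition \ref{prop:split}]
 Let $S^-$ be $S$ with the sign of $|\theta_3(2\tau)|^2$ reversed, and repeat
 the proof of Proposition \ref{prop:R}. A factor $(-1)^r$ appears in
 \eqref{eq:Theta}, so we apply (A) with $w=m\tau+\frac12$, and $n$ now runs over
 $\Z+\frac12$. There is no term $\omega=0$, and the last expression in
 \eqref{eq:key} acquires a factor $(-1)^m$. By (B), the sum
 $\sum q^{m^2}\omega^{-2}$ is again a convergent power series in $q$. Hence
 \[
  \wt g^-=-\frac1{16\pi^2}\sum_{m\in\Z,\ n\in\Z+\frac12}
  (-1)^m\frac{e^{-\pi|\omega|^2/y}}{\omega^2}
 \]
 differs from $R(S^-)$ by a holomorphic function, and $\ol D\wt g^-=S^-$.

 For $\gamma\in\Gamma_0(4)$, the map $(m,n)\mapsto(m,n)\gamma$ preserves
 $\Z\times(\Z+\frac12)$ and the parity of $m$. As in Lemma \ref{lem:F}, it
 follows that $\wt g^-$ is a real analytic modular form of weight two for
 $\Gamma_0(4)$. Its transforms under $\SL(2,\Z)$ are signed sums over subsets of
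 $(\frac12\Z)^2\setminus\{0\}$, so the same estimates show that it is bounded at
 every cusp. Now put
 \[
  \wt h_1=\frac{\wt g+\wt g^-}{2\theta_1(2\tau)},\qquad
  \wt h_3=\frac{\wt g-\wt g^-}{2\theta_3(2\tau)}.
 \]
 These functions have weight $\frac32$, grow at most exponentially at the cusps,
 and have the stated derivatives under $\ol D$. In particular
 $y^{3/2}\ol D\wt h_j$ is antiholomorphic, which means that $\wt h_j$ is
 harmonic. Finally, $\wt g=\theta_1(2\tau)\wt h_1+\theta_3(2\tau)\wt h_3$, and
 this identity passes to holomorphic parts because $R$ commutes with
 multiplication by holomorphic functions.
\end{proof}

\section{Acknowledgments}

The existence and uniqueness of $\wt g$, the series $g$, and its decomposition
in weight $\frac32$ are due to Mellit and Okada. The idea of exhibiting a
modular completion as a Gaussian lattice sum is taken from Eguchi and Sugawara.

\begin{thebibliography}{99}

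\bibitem{Br} K.~Bringmann, {\it Taylor coefficients of non-holomorphic Jacobi
forms and applications}, arXiv:1707.02703.

\bibitem{ES} T.~Eguchi and Y.~Sugawara, {\it Compact formulas for the completed
mock modular forms}, arXiv:1407.7721.

\bibitem{Jo} D.~Joyce, {\it Configurations in abelian categories. IV.
Invariants and changing stability conditions}, Adv. Math. 217 (2008), 125--204.

\bibitem{MO} A.~Mellit and S.~Okada, {\it Joyce invariants for K3 surfaces and
mock theta functions}, arXiv:0802.3136.

\bibitem{Me} M.~H.~Mertens, {\it Eichler--Selberg type identities for mixed
mock modular forms}, arXiv:1404.5491.

\bibitem{Po} A.~Polishchuk, {\it Rapidly converging series for the Weierstrass
zeta-function and the Kronecker function}, Math. Res. Lett. 7 (2000), 493--502.

\bibitem{Se} J.-P.~Serre, {\it A Course in Arithmetic}, Graduate Texts in
Mathematics 7, Springer, 1973.

\bibitem{To} Y.~Toda, {\it Moduli stacks and invariants of semistable objects
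on K3 surfaces}, Adv. Math. 217 (2008), 2736--2781.

\bibitem{Wi} B.~Williams, {\it Poincar\'e square series of small weight},
arXiv:1707.06582.

\bibitem{Za75} D.~Zagier, {\it Nombres de classes et formes modulaires de poids
$3/2$}, C. R. Acad. Sci. Paris S\'er. A 281 (1975), 883--886.

\bibitem{Za08} D.~Zagier, {\it Elliptic modular forms and their applications},
in The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\bibitem{Zw} S.~Zwegers, {\it Mock theta functions}, Ph.D. thesis, Utrecht
University, 2002.

\end{thebibliography}

\end{document}
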